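\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}

\newcommand{\nl}{\nonumber \\}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\Eqs}[1]{Eqs.\,(\ref{#1})}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dg}{\dagger}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Limits on the Coherent Peak of a Multilevel System under Electrical Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far a coherent peak in the noise of a point-contact detector can rise above its pedestal when the measured system contains up to $N$ equally spaced levels. Without measurement-induced relaxation the largest ratio is $4(N^2-1)/3$. If the transitions forming the peak obey detailed balance, we find the exact maximum at every voltage and temperature. In general the relaxation can also pump the system. For any weakly measured system with a nondegenerate spectrum we prove a bound that equals the Korotkov--Averin value 4 at $N=2$ and grows as $8N^4/\pi^4$. The order $N^4$ is reached at every nonzero voltage and every temperature, even when the voltage is below the level spacing.
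\end{abstract}
\maketitle

Coherent oscillations of a quantum system monitored by a quantum point contact (QPC) \cite{Gur97} appear as a peak in the current noise of the detector. The height of this peak relative to the shot-noise pedestal is restricted by back-action. For a qubit, Korotkov and Averin showed that the ratio is at most 4 \cite{KA01}.

The extension of this result to voltages comparable with the level splitting has been studied and debated by several groups \cite{Shn04,Sta04,Li05}. Li, Cui, and Yan \cite{Li05} derived a conditional master equation for an arbitrary system at any voltage and temperature. Solving it for a qubit, they found that the spontaneous relaxation caused by the detector lowers the peak. Other work has considered how the value 4 can be exceeded by changing the detection scheme \cite{Jor05} or the detector bandwidth \cite{Luo12}. For systems larger than a qubit, the results known to us concern particular models. Two identical qubits give $32/3$ at high voltage \cite{Rus03b}, and the harmonic oscillator has been solved at arbitrary voltage \cite{Cle04}. These calculations leave open what limits the peak of a general system.

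Here we answer this question by optimizing over both the Hamiltonian and the measured observable. We obtain three bounds. The first, \Eq{A}, holds at high voltage for any measurement strength. The second, \Eq{B}, is the exact maximum under detailed balance at any voltage and temperature. The third, \Eq{C}, needs no balance condition and is of order $N^4$, where $N$ is the number of equally spaced levels. We then construct systems that reach this order. Spontaneous relaxation therefore {\it raises} the optimal scaling from $N^2$ to $N^4$. The fourth power is familiar from the Heisenberg limit on laser coherence of Baker {\it et al.} \cite{Bak21,Ost23}, and our construction borrows their level populations. Their upper bound assumes nearly ideal Glauber statistics of the emitted beam, which is not available here, and our proof is different.

We begin with the model of Ref.~\onlinecite{Li05}, for a system of finite dimension and with $\hbar=e=k_B=1$:
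\be\label{H}
H=H_s+H_{\rm res}+QF,\qquad Q={\cal T}+\chi X .
\ee
Here $H_{\rm res}$ describes two wide-band reservoirs at temperature $T$ and bias $V>0$, and $X$ is the measured observable. Further, $F=f+f^\dg$, where $f^\dg=\sum_{kq}d_q^\dg c_k$ transfers an electron from left to right. The current operator is $I=QK$, with $K=i(f-f^\dg)$. In the tunneling limit $f$ is a Gaussian field. The Fourier transforms of $\la f(t)f^\dg(0)\ra$ and $\la f^\dg(t)f(0)\ra$ are $\eta b(\omega+V)$ and $\eta b(\omega-V)$, where $b(y)=y/(1-e^{-y/T})$, $\eta=2\pi g_Lg_R$, and $g_{L,R}$ are the densities of states. We define
\bea
b_+(\omega)&=&b(\omega+V)+b(\omega-V)=G^{(+)}(\omega)+\omega ,\nl
b_-(\omega)&=&b(\omega+V)-b(\omega-V)=G^{(-)}(\omega)+V .
\eea
The functions $G^{(\pm)}$ are those of Ref.~\onlinecite{Li05}. Note that $G^{(+)}$ is even, $G^{(-)}$ is odd, and $0\le b_-\le b_+$.

We first express the noise spectrum $S(\omega)=\int dt\,e^{i\omega t}\la\{\delta I(t),\delta I(0)\}\ra$ through the system correlator $C(\omega)=\int dt\,e^{i\omega t}\la\delta X(t)\delta X(0)\ra$. The free fields obey $[K_0(t),F_0(t')]=2i\eta V\delta(t-t')$, so the Heisenberg equation gives $K(t)=K_0(t)+\eta VQ(t)$. For a weakly responding detector, $\|\chi X\|\ll{\cal T}$, it follows that
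\be
\delta I(t)={\cal T}\left[K_0(t)+2\eta V\chi\,\delta X(t)\right].
\ee
The static force that ${\cal T}F$ exerts on the system is included in $H_s$. Wick's theorem for the detector fields gives
\be
\la\{X(t),K_0(0)\}\ra=\chi\!\int\! dt'\,r(t-t')\la\{F_0(t'),K_0(0)\}\ra ,
\ee
where $r(t)=-i\theta(t)\la[X(t),X(0)]\ra$ is the full response function. The last anticommutator has the transform $-2i\eta G^{(-)}(\omega)$, and $2\,{\rm Im}\,r(\omega)=C(-\omega)-C(\omega)$. Collecting terms, we find the pedestal $S_0=2\eta{\cal T}^2G^{(+)}(\omega)$ and the ratio
\bea\label{R0}
R(\omega)&\equiv&[S(\omega)-S_0]/S_0\nl
&=&\frac{2\eta\chi^2V}{G^{(+)}(\omega)}
\left[b_-(\omega)C(-\omega)+b_-(-\omega)C(\omega)\right].\qquad
\eea
This is the linear-amplifier relation of Shnirman, Mozyrsky, and Martin \cite{Shn04}, written for an arbitrary system.

For weak coupling, $C(\omega)$ follows from the secular master equation and the regression theorem \cite{Dav74}. Write $X=\sum_\nu X_\nu$, where $X_\nu$ lowers the energy by $\nu$. In the interaction picture an operator evolves under
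\be\label{L}
{\cal L}O=i[h,O]+\sum_\nu\gamma(\nu)\Big[X_\nu^\dg OX_\nu
-\tfrac12\{X_\nu^\dg X_\nu,O\}\Big],
\ee
with $\gamma(\nu)=\eta\chi^2b_+(\nu)$. The operator $h$ commutes with $H_s$ and contains the Lamb shifts and any detunings of order $\chi^2$. Our upper bounds hold for every $h$. In the examples the levels are tuned so that $h=0$. We denote by $\rho$ a stationary state, which commutes with $H_s$.

Consider the line at a Bohr frequency $\Delta>0$. Set $A=X_\Delta$, $\gamma_\dn=\gamma(\Delta)$, and $\gamma_\up=\gamma(-\Delta)$. Near $\omega=\Delta$, \Eq{R0} becomes
\begin{subequations}\label{R}
\bea
R&=&4u\,\re\!\left[\varepsilon_+\gamma_\dn\Tr(\rho A^\dg O)
+\varepsilon_-\gamma_\up\Tr(\rho OA^\dg)\right],\qquad\\
A&=&(z-{\cal L})O,\qquad z=0^+-i(\omega-\Delta).
\eea
\end{subequations}
The factors $u=V/G^{(+)}(\Delta)$ and $\varepsilon_\pm=b_-(\pm\Delta)/b_+(\pm\Delta)$ lie between 0 and 1; we put $\varepsilon_-=0$ if $\gamma_\up=0$. A maximal sequence of levels $E,E+\Delta,E+2\Delta,\dots$ will be called a {\it ladder}. By $N$ we mean the largest number of states in any one ladder, counted with multiplicity. The system may contain arbitrarily many ladders.

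For a symmetric qubit, \Eq{R} gives
\be\label{qubit}
R(\Delta)=4u^2\left[1-\frac{\Delta}{V}\frac{G^{(-)}(\Delta)}{G^{(+)}(\Delta)}\right],
\ee
in agreement with Ref.~\onlinecite{Shn04}. The corresponding bracket in Ref.~\onlinecite{Li05} has $2V$ in place of $V$, which leaves a peak at $T=0$ and $V<\Delta$. According to \Eq{qubit}, a qubit has no such peak at this order. We shall see that larger systems do.

We now turn to the bounds, starting with the high-voltage limit, in which $V$ is much larger than all Bohr frequencies. Here neither weak coupling nor weak response is needed. The state conditioned on the transfer of $n$ electrons obeys \cite{Gur97,Li05}
\bea\label{Gur}
\dot\rho^{(n)}&=&-i[H_s,\rho^{(n)}]-\tfrac{\kappa}{2}\{Q^2,\rho^{(n)}\}\nl
&&+\,\kappa_+Q\rho^{(n-1)}Q+\kappa_-Q\rho^{(n+1)}Q ,
\eea
with $\kappa_\pm=\eta b(\pm V)$ and $\kappa=\kappa_++\kappa_-=\eta V\coth(V/2T)$. We take the fully mixed stationary state and denote the normalized trace by $\tau$. Let $\|O\|_2^2=\tau(O^\dg O)$ and $Z=Q^2-\tau(Q^2)$. The current correlator of \Eq{Gur} is $\kappa\tau(Q^2)\delta(t)+(\eta V)^2\tau[Z\,Z(|t|)]$. Hence $S_0=2\kappa\tau(Q^2)$ and $S-S_0=4(\eta V)^2s$, where $s=\re\tau(ZO)$ and
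\be\label{OZ}
-i\omega O-i[H_s,O]+\tfrac{\kappa}{2}[Q,[Q,O]]=Z .
\ee
This equation is solvable for $\omega\ne0$. Indeed, a null vector $W$ of the adjoint problem satisfies $[Q,W]=0$ and $[H_s,W]=-\omega W$, so that $\omega\tau(ZW)=\tau(H_s[Z,W])=0$.

Multiply \Eq{OZ} by $O^\dg$ and take the real part of the trace. Then multiply it by $Z$ instead and take the imaginary part. The two results are
\bea
s&=&\tfrac{\kappa}{2}\,\|[Q,O]\|_2^2 ,\nl
\omega s&=&\re\tau(H_s[Z,O])=\re\tau(\{H_s-E,Q\}[Q,O]),\qquad
\eea
where $E$ is any real number. The Schwarz inequality gives $\omega^2s^2\le4\tau[Q^2(H_s-E)^2]\,(2s/\kappa)$. Minimizing over $E$, we obtain our first result,
\be\label{A}
R(\omega)\le16\tanh^2\!\Big(\frac{V}{2T}\Big)\,\frac{{\rm Var}(H_s)}{\omega^2}.
\ee
The variance is taken in the state $Q^2/\Tr\,Q^2$, which is fully mixed for a weakly responding detector.

The constant 16 is optimal in every dimension. Take a spin $j$ with $H_s=\Delta J_z$, $X=J_x$, and weak response. The averaged Heisenberg equations close: $\dot J_x=-\Delta J_y$ and $\dot J_y=\Delta J_x-\frac12\kappa\chi^2J_y$. They give $s=8{\cal T}^2\tau(J_x^2)/\kappa$ at $\omega=\Delta$, which is equality in \Eq{A} for any measurement strength. For $T\ll V$ the ratio is $16j(j+1)/3$. The known values 4 and $32/3$ \cite{KA01,Rus03b} are the cases $j=1/2$ and $j=1$.

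Next we return to \Eq{R} and to arbitrary voltage and temperature. Suppose that the transitions forming the line are balanced,
\be\label{db}
A\rho=q\rho A,\qquad q=\gamma_\up/\gamma_\dn\equiv e^{-2x}.
\ee
This is automatic if the spectrum is nondegenerate and the allowed transitions form no loop, as in a ladder with nearest-neighbor coupling. The following argument also permits degeneracies. If $q=0$, then $R=0$. Otherwise $\Tr(\rho OA^\dg)=q^{-1}\Tr(\rho A^\dg O)$, and
\be\label{Rs}
R=8{\cal E}\gamma_\dn s,\qquad s=\re\Tr(\rho A^\dg O),
\ee
where ${\cal E}=u(\varepsilon_++\varepsilon_-)/2\le1$. We use Lindblad's identity \cite{Lin76},
\bea
&&{\cal L}(O^\dg O)-({\cal L}O)^\dg O-O^\dg{\cal L}O\nl
&&\qquad=\sum_\nu\gamma(\nu)[X_\nu,O]^\dg[X_\nu,O].
\eea
Averaging it in the stationary state, and keeping only the term $\nu=-\Delta$, gives
\be
s\ge\tfrac12\gamma_\up\Tr\big(\rho\,[A^\dg,O]^\dg[A^\dg,O]\big).
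\ee
Let $Y$ be a Hermitian operator on the support of $\rho$ with $[Y,A^\dg]=\rho A^\dg$. Then $s=\re\Tr(Y[A^\dg,O])$, and the Schwarz inequality yields
\be\label{sY}
s\le(2/\gamma_\up)\,\Tr(Y^2\rho^{-1}).
\ee

To construct $Y$, label the joint eigenspaces of $H_s$ and $\rho$ by their eigenvalues $(E,p)$, with $p>0$. By \Eq{db}, $A^\dg$ maps $(E,p)$ into $(E+\Delta,qp)$ and $A$ maps it into $(E-\Delta,p/q)$. The eigenspaces therefore fall into maximal strings $(E+n\Delta,q^np)$, whose projectors $\Pi$ commute with $A^\dg$. A string contains $d\le N$ states, with rung numbers $n_1\le\dots\le n_d$ satisfying $|n_i-n_k|\le|i-k|$. Since $[\rho,A^\dg]=(1-q^{-1})\rho A^\dg$, we may take
\be\label{Y}
Y=\frac{q}{1-q}\sum_\Pi\Pi\left[\frac{d}{\Tr(\Pi\rho^{-1})}-\rho\right].
\ee
Then
\be
\Tr(Y^2\rho^{-1})=\frac{q^2}{(1-q)^2}\sum_\Pi\Tr(\Pi\rho)
\Big[1-\frac{d^2}{\sum_{ik}q^{n_i-n_k}}\Big].
\ee
The double sum is at most $\sum_{ik}\cosh[2x(i-k)]=\sinh^2(dx)/\sinh^2x$, and $d/\sinh(dx)$ decreases with $d$. With \Eqs{Rs} and (\ref{sY}) we arrive at our second result,
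\be\label{B}
R\le4{\cal E}\left[\frac{1}{\sinh^2x}-\frac{N^2}{\sinh^2Nx}\right].
\ee

This bound is attained for every $N$, $V$, and $T$. Take $H_s=\Delta\hat n$ on the levels $n=0,\dots,N-1$, and $X=A+A^\dg$ with $A=\sum_na_n|n-1\ra\la n|$ and
\be\label{an}
a_n^2=n-N\,\frac{q^{-n}-1}{q^{-N}-1}.
\ee
These numbers are positive for $0<n<N$ by convexity. We have $\rho\propto q^{\hat n}$ and $[A,A^\dg]=1-Nq^{-\hat n}/\sum_nq^{-n}$, so that
\bea
{\cal L}A&=&-\tfrac12\gamma_\dn[A,A^\dg]A+\tfrac12\gamma_\up A[A,A^\dg]\nl
&=&-\tfrac12(\gamma_\dn-\gamma_\up)A .
\eea
Thus $O\propto A$. At $\omega=\Delta$ we have $[A,O]=0$ and $[A^\dg,O]\propto Y\rho^{-1}$, and each inequality above is an equality.

For $N=2$, the right side of \Eq{B} is the qubit value (\ref{qubit}). At $T=0$ and $V>\Delta$ one has ${\cal E}=1$ and $\tanh x=\Delta/V$. The maximum then rises from $4(1-\Delta^2/V^2)$ at $N=2$ to $4(V^2/\Delta^2-1)$ as $N\to\infty$, where \Eq{an} describes a harmonic oscillator. In the high-voltage limit all rates equal $\gamma(0)$, and the fully mixed state is balanced with $q=1$. In place of \Eq{Y} we then use $Y=\sum_\Pi\Pi\rho(\hat n-\bar n_\Pi)$, where $\bar n_\Pi$ is the mean rung number of the string. This gives $\Tr(Y^2\rho^{-1})\le(N^2-1)/12$ and
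\be\label{B1}
R\le\tfrac43(N^2-1)\tanh^2(V/2T),
\ee
with equality for the spin $j=(N-1)/2$. A quadratic dependence on dimension is also known for the accuracy of reset clocks \cite{Yan20}.

At finite voltage the detector is not a thermal bath, and transitions at other frequencies can feed energy into the line. Then \Eq{db} fails. Our main result covers this situation. For every nondegenerate $H_s$, every $X$, and all $V$ and $T$,
\be\label{C}
R\le4uB_N,\qquad
B_N=\frac{2+3\lambda_N}{\lambda_N^2}\cos\frac{\pi}{N+1},
\ee
where $\lambda_N=4\sin^2(\pi/2N)$. In particular $4B_2=4$, $4B_3=10\sqrt2$, and $4B_N\simeq8N^4/\pi^4$ for large $N$. The proof has three steps.

(i) We first remove all transitions outside the line. The state $\rho$ is diagonal, with populations $\rho_i$, and $O_{ij}$ vanishes unless $E_j-E_i=\Delta$. No jump leads from an occupied level to an empty one. The block of $O$ between occupied levels therefore obeys a closed equation and determines $R$. We discard the empty levels, which cannot increase $N$.

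We use the symmetric (KMS) scalar product \cite{Fag07},
$(O,O')=\sum_{ij}\sqrt{\rho_i\rho_j}\,O_{ij}^*O'_{ij}$. From \Eq{R},
\be\label{D}
{\cal D}\equiv-\re(O,{\cal L}O)\le|(O,A)| .
\ee
For each $\nu$ write $X_\nu|i\ra=\xi_i|i'\ra$, suppressing the index $\nu$. The map $i\to i'$ is one-to-one where it is defined. Apart from the term with $h$, which drops out of ${\cal D}$,
\be\label{Lij}
({\cal L}O)_{ij}=\sum_\nu\gamma(\nu)\xi_i^*\xi_jO_{i'j'}
-\tfrac12(\Gamma_i+\Gamma_j)O_{ij}.
\ee
Stationarity provides two expressions for the escape rate,
\be
\Gamma_i=\sum_\nu\gamma(\nu)|\xi_i|^2
=\sum_\nu\gamma(\nu)\sum_{k:\,k'=i}\frac{\rho_k}{\rho_i}|\xi_k|^2 .
\ee
Inserting their average gives ${\cal D}=\sum_\nu\gamma(\nu){\cal D}_\nu$. Each pair $(i,j)$ whose image $(i',j')$ exists contributes to ${\cal D}_\nu$ the amount
\be\label{four}
\tfrac14(t_1+t_2+t_3+t_4)
-\sqrt{\rho_i\rho_j}\,\re(O_{ij}^*\xi_i^*\xi_jO_{i'j'}),
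\ee
where
\bea
t_1&=&\sqrt{\rho_i\rho_j}\,|O_{ij}\xi_j|^2,\quad
t_2=\sqrt{\rho_i\rho_j}\,|O_{ij}\xi_i|^2,\nl
t_3&=&\sqrt{\rho_{i'}\rho_{j'}}\,|O_{i'j'}\xi_j|^2\rho_j/\rho_{j'},\nl
t_4&=&\sqrt{\rho_{i'}\rho_{j'}}\,|O_{i'j'}\xi_i|^2\rho_i/\rho_{i'} .
\eea
Pairs without an image or without a preimage leave over only nonnegative terms of the form $t/4$. The last term of \Eq{four} has modulus at most $(t_1t_2t_3t_4)^{1/4}$. By the inequality of arithmetic and geometric means, every ${\cal D}_\nu$ is nonnegative. Hence
\be\label{drop}
\gamma_\dn{\cal D}_\Delta+\gamma_\up{\cal D}_{-\Delta}\le{\cal D}.
\ee

(ii) We next bound ${\cal D}_\Delta$ from below, uniformly in the unknown populations. Consider one ladder with levels $n=0,\dots,M-1$, where $2\le M\le N$. For $0<n<M$ define
\bea
y_n&=&|A_{n-1,n}O_{n-1,n}|,\qquad w_n=(\rho_{n-1}\rho_n)^{1/4},\nl
\alpha_n&=&w_ny_n,\qquad \beta_n=\rho_ny_n/w_n ,
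\eea
and set $\alpha_n=\beta_n=0$ for $n=0$ and $n=M$. For the pair $(n,n+1)$, with image $(n-1,n)$, substitution gives $t_1=\alpha_{n+1}^2$, $t_4=\beta_n^2$, and $t_2t_3=(\alpha_n\beta_{n+1})^2$. The two ends of the ladder leave over the terms $\alpha_1^2/4$ and $\beta_{M-1}^2/4$. Using $t_2+t_3\ge2\sqrt{t_2t_3}$ and completing squares, we find that the ladder contributes to ${\cal D}_\Delta$ at least
\bea\label{Qf}
{\cal F}&=&\sum_{n=0}^{M-1}\left(\tfrac14g_n^2+\tfrac12k_n^2\right),\qquad
g_n=\alpha_{n+1}-\beta_n,\nl
k_n&=&\sqrt{\alpha_{n+1}\beta_n}-\sqrt{\alpha_n\beta_{n+1}} .
\eea

Let $m_n=(\alpha_n+\beta_n)/2$, $\nabla m_n=m_{n+1}-m_n$, and $J=\sum_n(\nabla m_n)^2$. One has
\be
\nabla m_n(\nabla m_n-g_n)
=\tfrac14\left[(\beta_{n+1}-\alpha_n)^2-(\beta_n-\alpha_{n+1})^2\right].
\ee
On summing over $n$ the pure squares cancel, leaving
\bea
J&=&\sum_n\left[g_n\nabla m_n
+\tfrac12(\alpha_{n+1}\beta_n-\alpha_n\beta_{n+1})\right]\nl
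&\le&\sum_n\left[|g_n\nabla m_n|+|k_n|\sqrt{m_nm_{n+1}}\right]\nl
&\le&{\cal F}^{1/2}\Big[3J+2\sum_nm_n^2\Big]^{1/2}.
\eea
The second line uses $\sqrt{\alpha_{n+1}\beta_n}+\sqrt{\alpha_n\beta_{n+1}}\le2\sqrt{m_nm_{n+1}}$. The third uses the Schwarz inequality and $2\sum m_nm_{n+1}=2\sum m_n^2-J$. Since $m_0=m_M=0$, the lowest eigenvalue of the discrete Laplacian gives $J\ge\lambda_M\sum m_n^2\ge\lambda_N\sum m_n^2$. The quantity $J^2/(3J+2\sum m_n^2)$ increases with $J$, so
\be\label{mm}
\sum_nm_n^2\le\frac{2+3\lambda_N}{\lambda_N^2}\,{\cal F}.
\ee

(iii) Finally we introduce three sums, each running over all ladders,
\be
P_0=\sum w_n^2y_n,\quad P_\dn=\sum\rho_ny_n,\quad P_\up=\sum\rho_{n-1}y_n .
\ee
They bound $|(O,A)|$, $|\Tr(\rho A^\dg O)|$, and $|\Tr(\rho OA^\dg)|$, respectively. By construction $P_0+P_\dn=2\sum w_nm_n$. The largest eigenvalue of the adjacency matrix of an $M$-site chain is $2\cos[\pi/(M+1)]$, and therefore $\sum w_n^2\le\cos[\pi/(N+1)]$. With \Eq{mm},
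\be
P_0P_\dn\le\Big(\sum w_nm_n\Big)^2\le B_N{\cal D}_\Delta .
\ee
Reversing the order of the levels gives $P_0P_\up\le B_N{\cal D}_{-\Delta}$ in the same way. By \Eqs{D} and (\ref{drop}),
\be\label{last}
P_0\,(\gamma_\dn P_\dn+\gamma_\up P_\up)\le B_N{\cal D}\le B_NP_0 .
\ee
If $P_0=0$, all $y_n$ vanish and $R=0$. Otherwise we divide by $P_0$ and use $\varepsilon_\pm\le1$ in \Eq{R}. This proves \Eq{C}.

The case $N=2$ shows that the value 4 is not special to qubits. It limits the line at $\Delta$ in a nondegenerate system of any size, unless three levels are equally spaced by $\Delta$. Moreover, additional jump operators with definite energy transfer only add nonnegative terms to ${\cal D}$. The bound thus survives a weakly coupled external bath, such as that of Ref.~\onlinecite{Gur03}, and incoherent pumping. For the same reason it applies to a Markovian laser on $N$ Fock levels whose jumps change the photon number by definite amounts. There \Eq{last} limits the coherence $2\gamma_\dn\re\Tr(\rho A^\dg O)$ to $2B_N$, with no condition on the beam statistics. The limits of Refs.~\onlinecite{Bak21,Ost23} need such a condition, but they cover more general devices and refer to the mean excitation number.

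It remains to show that the detector alone can produce a peak of order $N^4$. Fix any $V>0$, $T\ge0$, and $\Delta>0$. Constants below may depend on these three numbers but not on $N$, and rates are measured in units of $\gamma_\dn$. We use the maser principle \cite{Sco59}, with a single nonthermal reservoir acting as both heat source and sink \cite{Acc01}. To a ladder $n=0,\dots,N-1$ we attach a pump with levels $l=0,\dots,L$:
\bea\label{maser}
H_s&=&\Delta\hat n+\Omega\hat l,\nl
X&=&a+\mu\sum_{l=1}^{L}|l-1\ra\la l|+v^\dg\otimes|0\ra\la L|+{\rm H.c.}\quad
\eea
Here $a=\sum_na_n|n-1\ra\la n|$ with $a_n=1$, and $v=\sum_nv_n|n-1\ra\la n|$ with $v_n>0$, for $0<n<N$. Both amplitudes are defined to vanish at $n=0$ and $n=N$. We choose $0<\Omega<V$ with $\Omega/\Delta$ irrational. The spectrum is then nondegenerate, every ladder has $N$ levels, and the frequencies $\Delta$, $\Omega$, and $\nu_1=L\Omega-\Delta$ are distinct.

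In \Eq{L} we now let $\mu\to\infty$ at fixed $N$. On the populations, and on the elements of $O$, the term proportional to $\mu^2$ is an irreducible Markov generator acting on $l$ alone. Its stationary distribution is $\phi_l\propto q(\Omega)^l$, where $q(\nu)=\gamma(-\nu)/\gamma(\nu)$. Block inversion shows that $\rho$ and $O$ converge to the solutions for the generator averaged over $\phi_l$, provided these are unique, as they are below. The averaged generator has the jumps $a$, $a^\dg$, $v$, and $v^\dg$, with the respective rates $\gamma_\dn$, $\gamma_\up$, and
\be
p_\dn=\phi_0\gamma(-\nu_1),\qquad p_\up=\phi_L\gamma(\nu_1).
\ee

The pump gives net gain if $p_\dn/p_\up=q(\nu_1)/q(\Omega)^L<1$. At $T=0$ it suffices to take $\nu_1>V$, for then $q(\nu_1)=0$. For $T>0$ and $\nu>0$ we have
\be
q(\nu)e^{\nu/T}=\frac{e^{V/T}b(\nu-V)+e^{-V/T}b(\nu+V)}{b(\nu-V)+b(\nu+V)} .
\ee
This is at most $e^{V/T}$. It also exceeds 1, because the numerator minus the denominator is
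\be
e^{\nu/2T}\sinh(V/2T)\,[\psi(\nu-V)-\psi(\nu+V)],
\ee
where $\psi(y)=y/\sinh(y/2T)$ decreases with $|y|$. Therefore
\be
p_\dn/p_\up\le e^{(V+\Delta)/T}\,[q(\Omega)e^{\Omega/T}]^{-L}<1
\ee
for a sufficiently large $L$ that is independent of $N$.

The stationary populations of the ladder obey
\be
\theta_n\equiv\frac{\rho_n}{\rho_{n-1}}=\Theta(v_n^2),\qquad
\Theta(y)=\frac{\gamma_\up+p_\up y}{\gamma_\dn+p_\dn y}.
\ee
The function $\Theta$ increases from $\Theta(0)<1$ to $\Theta(\infty)>1$. Near $\theta_n=1$ we can thus solve for $v_n$ as a smooth positive function of $\theta_n$. Following the fourth-power profile of Ref.~\onlinecite{Bak21}, we choose the $v_n$ so that
\be\label{prof}
\rho_n\propto(n+n_0)^4(N-1-n+n_0)^4 .
\ee
The ratios $\theta_n$ decrease with $n$ and lie between $(1+1/n_0)^{\pm4}$, so a large fixed $n_0$ keeps them near 1. With $d_n=\min(n,N-n)$, \Eq{prof} gives $\rho_n=O(d_n^4/N^5)$ and $v_{n\pm1}-v_n=O(d_n^{-2})$ for $0<n<N$.

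At $\omega=\Delta$, \Eqs{R} and (\ref{Lij}) for the elements $o_n=O_{n-1,n}$ read
\be\label{walk}
U_n(o_n-o_{n+1})+D_{n-1}(o_n-o_{n-1})+c_no_n=1 .
\ee
Here $U_n=\gamma_\up+p_\up v_nv_{n+1}$ and $D_n=\gamma_\dn+p_\dn v_nv_{n+1}$ for $1\le n\le N-2$, both vanish otherwise, and
\bea
2c_n&=&\gamma_\up(a_{n+1}-a_n)^2+\gamma_\dn(a_n-a_{n-1})^2\nl
&&+\,p_\up(v_{n+1}-v_n)^2+p_\dn(v_n-v_{n-1})^2 .\quad
\eea
Thus $c_n=O(d_n^{-4})$, including at the two ends, and $\sum_n\rho_nc_n=O(N^{-4})$.

The matrix in \Eq{walk} is symmetric with respect to the weights $\pi_n$ defined by $\pi_1=\rho_1$ and $\pi_{n+1}/\pi_n=U_n/D_n$. It is positive definite, since $c_1>0$. Its off-diagonal elements are nonpositive, so its inverse has nonnegative elements and $o_n\ge0$. The ratio $U_n/D_n=\Theta(v_nv_{n+1})$ lies between $\theta_{n+1}$ and $\theta_n$. Hence $\rho_n\le\pi_n\le(\theta_1/\theta_n)\rho_n$, and the two sets of weights agree up to a bounded factor. The Schwarz inequality for the quadratic form of this matrix, applied to $o$ and the constant vector, gives
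\be
\sum_n\pi_no_n\ge\frac{(\sum_n\pi_n)^2}{\sum_n\pi_nc_n}\ge{\rm const}\times N^4 .
\ee
Both terms in \Eq{R} are nonnegative, and the first is $4u\varepsilon_+\gamma_\dn\sum_n\rho_no_n$, with $u\varepsilon_+>0$. The supremum over nondegenerate systems with ladders of at most $N$ levels therefore satisfies
\be\label{final}
c(V,T,\Delta)\,N^4\le\sup R\le4uB_N ,
\ee
with $c(V,T,\Delta)>0$. The system (\ref{maser}) has $(L+1)N$ states, so the same fourth power holds in terms of the total dimension.

The limit $T=0$, $V<\Delta$ is instructive. No single electron can then excite the line, and a qubit or any other balanced system shows no peak at leading order. The system (\ref{maser}) stores the energy of several electrons in steps of size $\Omega$. An irreversible relaxation at the frequency $\nu_1$ then leaves one quantum $\Delta$ in the ladder. A coherent peak below threshold, of the kind proposed for a qubit in Ref.~\onlinecite{Li05}, thus does exist in larger systems, and it can be arbitrarily high.

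In summary, we have extended the Korotkov--Averin limit to multilevel systems at arbitrary voltage and temperature. The bounds (\ref{A}) and (\ref{B}) are attained. The bound (\ref{C}) has the optimal order $N^4$, which by \Eq{B1} cannot be reached without relaxation. At finite voltage our results refer to weak response and weak coupling, with these limits taken at fixed $N$. We have not determined the best constant in \Eq{final}, nor the limit for degenerate spectra without detailed balance.

\end{document}
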